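\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\HT}{\mathcal{HT}}
\newcommand{\BT}{\mathcal{BT}}
\newcommand{\CT}{\mathcal{CT}}
\newcommand{\D}{\mathcal{D}}
\numberwithin{equation}{section}

\begin{document}

\title[Duality of holomorphic tent spaces: a short proof]{A short proof of the duality theorem for holomorphic Hardy type tent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Per\"al\"a's description of the dual of the holomorphic tent space $\HT^p_{q,\alpha}$ on the unit ball, for all $0<p,q<\infty$ and $\alpha>-n-1$. A functional is tested on finite sums of reproducing kernels, placed where the function that should represent it has its local maxima. This works for all exponents at once and leaves an elementary inequality for dyadic sequences. The proof uses no Bergman projection, no atomic decomposition and no duality theorem for measurable tent spaces.
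\end{abstract}

\maketitle

\section{Introduction}

\noindent Tent spaces go back to R. R. Coifman, Y. Meyer and E. M. Stein \cite{CMS}. Their holomorphic members on the unit ball form a scale $\HT^p_{q,\alpha}$, which contains the weighted Bergman spaces and, after differentiation, the Hardy spaces. A. Per\"al\"a \cite[Theorems 9, 17 and 24]{Per} found the dual of every space in this scale. His result is shown in Table \ref{table}, where $\mathcal B$ is the Bloch space, and $\BT^{p}$ and $\CT_{q,\alpha}$ are the Hardy--Bloch and Hardy--Carleson type spaces of Definition \ref{spaces}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
 & $0<p<1$ & $p=1$ & $1<p<\infty$\\
\hline\hline
$0<q\le 1$ & $\mathcal B$ & $\mathcal B$ & $\BT^{p'}$\\
\hline
$1<q<\infty$ & $\mathcal B$ & $\CT_{q',\alpha}$ & $\HT^{p'}_{q',\alpha}$\\
\hline
\end{tabular}
\end{center}
\caption{The dual of $\HT^p_{q,\alpha}$}\label{table}
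\end{table}

The proof in \cite{Per} changes with the exponents. For $p,q\ge1$ it combines the duality of measurable tent spaces with bounds for Bergman projections, which come from two-point Forelli--Rudin estimates. For $q<1<p$ it adds an atomic decomposition and the duality of sequence tent spaces. For $p<1$ it uses the area theorem and an embedding theorem for Hardy spaces. Parts of the table are also known in other settings: see J. M. Ortega and J. F\`abrega \cite{OF1,OF2} for holomorphic Triebel--Lizorkin spaces, and \cite{ACR} for spaces of average radial integrability on the disk. We know of no other proof of the whole table. The recent paper \cite{CL}, for instance, takes its duality results from \cite{Per}.

Our main result, Theorem \ref{main}, is the whole table, with the pairings of \cite{Per} and with equivalence of norms. The idea is as follows. Applying a functional $\tau$ to the reproducing kernels $K_w$ produces a holomorphic function $g$. In each dyadic Whitney region we pick a point where $|g|$ is largest, and we test $\tau$ on finite sums of the kernels at these points. The local maxima already control the norm of $g$, so we never have to decompose an arbitrary function into kernels. One pointwise estimate handles the test functions for all $p$ and $q$ (Proposition \ref{test}). What remains is a problem about sequences, whose near extremizers can be written down (Lemma \ref{sequences}).

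The ingredients have a history. The reduction of duality to dyadic sequence spaces, and the use of a small power to reach exponents below one, come from M. Frazier and B. Jawerth \cite{FJ}. L. Haardt \cite{Haa} has recently carried this method over to real-variable tent spaces. Testing on sums of kernels with tent space coefficients goes back to D. Luecking \cite{Lue}. Lemma \ref{stein} is a version of an inequality of Stein \cite{Ste}, and Lemma \ref{sequences} is essentially known, see \cite{FJ} and I. E. Verbitsky \cite{Ver}. We prove both in full. Our contribution is the direct route from these two elementary facts to the holomorphic theorem. Apart from standard formulas on the ball, we quote only the scalar Hardy--Littlewood maximal theorem, the existence of dyadic cubes, and the textbook description of $\mathcal B$ by derivatives.

\subsection{Notation and conventions}
We put $p'=p/(p-1)$ for $1<p<\infty$, and $p'=\infty$ for $0<p\le1$. The relation $A\lesssim B$ stands for $A\le CB$, with $C$ depending only on the fixed parameters, and $A\asymp B$ stands for $A\lesssim B\lesssim A$. Dilations are written $f_r(z)=f(rz)$, and $(u)_k=u(u+1)\cdots(u+k-1)$. We often use that convolution with a sequence $(c^{|j|})$, $0<c<1$, is bounded on $\ell^q$ for every $0<q\le\infty$.

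\section{Preliminaries}

\noindent Let $V$ and $\sigma$ be the normalized Lebesgue measures on the unit ball $\Bn\subset\mathbb C^n$ and on the sphere $\Sn$. Put
\[
\delta(z)=1-|z|^2,\qquad d(z,w)=|1-\langle z,w\rangle|,\qquad d\lambda=\delta^{-n-1}dV .
\]
Then $\delta(z)\le 2d(z,w)$, and $d^{1/2}$ satisfies the triangle inequality on $\overline{\Bn}$. For $\xi\in\Sn$ and $0<\rho\le2$, the set where $d(\cdot,\xi)<\rho$ has surface measure $\asymp\rho^n$ in $\Sn$ and volume $\lesssim\rho^{n+1}$ in $\Bn$. The Hardy--Littlewood maximal operator $\mathcal M$ associated with these subsets of $\Sn$ is bounded on $L^p(\sigma)$ for $1<p\le\infty$. See \cite[Sections 5.1 and 5.2]{Rud}.

\subsection{Pairings and fractional differential operators}
For $\beta>-1$ let
\[
\langle f,g\rangle_\beta=c_\beta\int_{\Bn}f\,\overline g\,\delta^\beta\,dV,
\]
where $c_\beta$ is chosen so that $\langle1,1\rangle_\beta=1$. The Bergman space $A^1_\beta$ consists of the holomorphic functions in $L^1(\delta^\beta dV)$. Monomials are orthogonal on every sphere, so for $g=\sum_m g_mz^m\in A^1_\beta$ we have (see \cite[Lemma 1.11]{Zhu})
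\begin{equation}\label{monomial}
\langle z^m,g\rangle_\beta=\frac{m!}{(n+1+\beta)_{|m|}}\,\overline{g_m}.
\end{equation}

Call a real pair $(s,t)$ \emph{admissible} if $t>0$ and neither $n+s$ nor $n+s+t$ is a negative integer. The operator $R^{s,t}$ multiplies the homogeneous part of degree $k$ of a holomorphic function by $(n+1+s+t)_k/(n+1+s)_k$. It is a bijection on the holomorphic functions. The Bloch space $\mathcal B$ has the norm $|g(0)|+\sup\delta|\nabla g|$.

\begin{otherth}[{\cite[Theorem 3.5]{Zhu}}]\label{bloch}
For admissible $(s,t)$, a holomorphic $g$ lies in $\mathcal B$ if and only if $\sup\delta^t|R^{s,t}g|<\infty$, and this supremum is an equivalent norm.
\end{otherth}

\subsection{Tent spaces}
Fix an aperture $\gamma>1$ and let $\Gamma(\zeta)=\{z\in\Bn:d(z,\zeta)<\frac\gamma2\delta(z)\}$. For $0<p<\infty$ and $0<q\le\infty$ put
\[
\|F\|_{T^p_q}^p=\int_{\Sn}\|F\|^p_{L^q(\Gamma(\zeta),\lambda)}\,d\sigma(\zeta).
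\]
For $p=\infty$ we set $T^\infty_\infty=L^\infty(\Bn)$ and, when $q<\infty$, use the Carleson norm
\[
\|F\|_{T^\infty_q}^q=\sup_{\xi\in\Sn,\ 0<\rho\le2}\ \rho^{-n}\int_{d(z,\xi)<\rho}|F|^q\,\frac{dV}{\delta}.
\]

\subsection{Dyadic cubes}
The sphere has an analogue of the dyadic arcs of the circle.

\begin{otherth}[\cite{Chr}, \cite{HK}]
There are $\kappa\in(0,1)$ and finite Borel partitions $\D_0,\D_1,\dots$ of $\Sn$, each refining the previous one, such that every $Q\in\D_j$ has $d$-diameter $\lesssim\kappa^j$ and $\sigma(Q)\asymp\kappa^{jn}$.
\end{otherth}

Cubes of different generations are regarded as distinct. A sequence $x=(x_j)_{j\ge0}$ of functions $x_j:\Sn\to[0,\infty)$ is \emph{adapted} if $x_j$ has a constant value $x_Q$ on each $Q\in\D_j$. For $p<\infty$ we write $\|x\|_{p,q}$ for the norm in $L^p(\sigma;\ell^q)$, whether or not $x$ is adapted. We also put $\|x\|_{\infty,\infty}=\sup_Qx_Q$ and
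\[
\|x\|_{\infty,q}^q=\sup_{k\ge0}\,\sup_{Q\in\D_k}\frac1{\sigma(Q)}\int_Q\sum_{j\ge k}x_j^q\,d\sigma .
\]

For a fixed $N>n$ consider the averaging operators
\[
P_j\phi(\zeta)=\kappa^{-jn}\int_{\Sn}\frac{\phi(\eta)\,d\sigma(\eta)}{(1+\kappa^{-j}d(\zeta,\eta))^N}.
\]

\begin{lemma}\label{stein}
If $1<p<\infty$, $1<q\le\infty$ and $\phi_j\ge0$, then $\|(P_j\phi_j)\|_{p,q}\lesssim\|(\phi_j)\|_{p,q}$.
\end{lemma}

\begin{proof}
Splitting the integral where $d(\zeta,\eta)=2^m\kappa^j$, $m\ge0$, gives $P_j\phi\lesssim\mathcal M\phi$. This settles $q=\infty$. It also gives $P_j1\lesssim1$, so $(P_j\phi)^q\lesssim P_j(\phi^q)$ for $q<\infty$. If $q\le p$ and $v\ge0$ has norm one in $L^{(p/q)'}$, then by the symmetry of $P_j$,
\[
\int v\sum_j(P_j\phi_j)^q\,d\sigma\lesssim\sum_j\int\phi_j^q\,P_jv\,d\sigma\lesssim\int\mathcal Mv\sum_j\phi_j^q\,d\sigma\lesssim\|(\phi_j)\|^q_{p,q}.
\]
This settles $q\le p$. If $p<q<\infty$, then $q'<p'$, and the claim follows from the previous case by symmetry and the converse of H\"older's inequality.
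\end{proof}

\section{Holomorphic tent spaces and their local maxima}

\noindent In this section we express all the norms in Table \ref{table} through adapted sequences.

\begin{definition}\label{spaces}
For $0<p,q\le\infty$ and $a>0$, let $X^p_q(a)$ be the space of holomorphic $f$ with finite quasinorm $\|\delta^af\|_{T^p_q}$. For $0<p,q<\infty$ and $\alpha>-n-1$,
\[
\HT^p_{q,\alpha}=X^p_q\Big(\frac{n+1+\alpha}q\Big),\qquad \CT_{q,\alpha}=X^\infty_q\Big(\frac{n+1+\alpha}q\Big).
\]
For $1<p<\infty$ and admissible $(s,t)$, the space $\BT^p$ consists of the holomorphic $g$ with $R^{s,t}g\in X^p_\infty(t)$, normed by $\|R^{s,t}g\|_{X^p_\infty(t)}$.
\end{definition}

These are the spaces of \cite{Per}. In particular, $f\in\CT_{q,\alpha}$ means that $|f|^q\delta^{n+\alpha}dV$ is a Carleson measure. Lemma \ref{independent} will show that the choice of $(s,t)$ does not matter.

The wider region $\widetilde\Gamma(\zeta)=\{z:d(z,\zeta)<\gamma\delta(z)\}$ is convex and contains the radius $\{\rho\zeta:0\le\rho<1\}$. For $Q\in\D_j$ define the Whitney region
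\[
W_Q=\{z:\kappa^{j+1}<\delta(z)\le\kappa^j,\ z\in\widetilde\Gamma(\zeta)\text{ for some }\zeta\in Q\}.
\]
These regions cover $\Bn$, and those with $\zeta\in Q$ cover $\widetilde\Gamma(\zeta)$. We have
\begin{equation}\label{whitney}
\delta(z)\asymp d(z,\zeta)\asymp\kappa^j\quad(z\in\overline{W_Q},\ \zeta\in Q),\qquad\text{and hence}\quad\lambda(W_Q)\lesssim1.
\end{equation}
To a holomorphic $f$ we attach the adapted sequence $M^af=(M^a_jf)_{j\geq0}$, where
\[
M^a_jf=\kappa^{ja}\sup_{W_Q}|f|\quad\text{on }Q\in\D_j .
\]

\begin{lemma}\label{maxima}
Let $0<p,q\le\infty$ and $a>0$. Then $\|f\|_{X^p_q(a)}\asymp\|M^af\|_{p,q}$ for all holomorphic $f$.
\end{lemma}

\begin{proof}
The case $p=q=\infty$ is clear, so we exclude it. Write $F=\delta^af$ and $x=M^af$. Since $|F|\le x_Q$ on $W_Q$, the estimate $\|F\|_{T^p_q}\lesssim\|x\|_{p,q}$ follows at once from \eqref{whitney} if $p<\infty$. If $p=\infty$, note that $\int_{W_Q}|F|^q\delta^{-1}dV\lesssim x_Q^q\sigma(Q)$. A box $\{d(z,\xi)<\rho\}$ is covered by the $W_Q$ with $Q$ descending from boundedly many cubes of a generation $k$ with $\kappa^k\asymp\rho$, and the estimate follows again.

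For the converse fix $\rho_0\in(0,1)$ with $1/(1+\rho_0)<\gamma/2$. Given $Q\in\D_j$, let $z$ maximize $|f|$ on $\overline{W_Q}$. If $|z|<\rho_0$, then $\kappa^j\asymp1$, and by the maximum principle we may move $z$ to the sphere $|z|=\rho_0$ without decreasing $|f(z)|$. Take unitary coordinates in which $z=(|z|,0,\dots,0)$, and put
\begin{align*}
\Delta_Q&=\{w:|w_1-z_1|<c\kappa^j,\ |w_2|^2<c\kappa^j,\dots,|w_n|^2<c\kappa^j\},\\
E_Q&=\{\eta\in\Sn:|1-\eta_1|<c\kappa^j\}.
\end{align*}
For $w\in\Delta_Q$ and $\eta\in E_Q$ we have $\delta(w)=\delta(z)+O(c\kappa^j)$ and
\[
d(w,\eta)=1-|z|+O(c\kappa^j)\le\frac{\delta(z)}{1+\rho_0}+O(c\kappa^j).
\]
So, for a small fixed $c$, we have $\delta\asymp\kappa^j$ on $\Delta_Q$, and $\Delta_Q\subset\Gamma(\eta)$ for all $\eta\in E_Q$. Both $\Delta_Q$ and $E_Q$ lie within $d$-distance $O(\kappa^j)$ of $Q$. In particular, the sets $\Delta_Q$ have bounded overlap. The polydisk $\Delta_Q$ has volume $\asymp\kappa^{j(n+1)}$, so the sub-mean value property gives
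\begin{equation}\label{submean}
x_Q\lesssim\|F\|_{L^q(\Delta_Q,\lambda)} .
\end{equation}

If $p=\infty$, this says $x_Q^q\sigma(Q)\lesssim\int_{\Delta_Q}|F|^q\delta^{-1}dV$. Sum over the descendants of a cube of $\D_k$. Their polydisks lie in one box of size $O(\kappa^k)$, and we are done.

If $p<\infty$, let $\phi_j(\eta)$ be the $L^q(\lambda)$ norm of $F$ on $\Gamma(\eta)\cap\bigcup_{Q\in\D_j}\Delta_Q$. Bounded overlap gives $\|(\phi_j)\|_{p,q}\lesssim\|F\|_{T^p_q}$. By \eqref{submean}, $x_Q\lesssim\phi_j$ on $E_Q$, and $\sigma(E_Q)\asymp\kappa^{jn}$. Hence $x_j^\mu\lesssim P_j(\phi_j^\mu)$ for each $\mu>0$. Take $\mu<\min(p,q)$ and apply Lemma \ref{stein} with exponents $p/\mu$ and $q/\mu$.
\end{proof}

In particular, $X^p_q(a)$ contains the bounded holomorphic functions, with $\|f\|_{X^p_q(a)}\lesssim\sup|f|$, and its unit ball is uniformly bounded on compact sets.

\begin{lemma}\label{dilation}
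Let $0<p<\infty$, $0<q\le\infty$ and $f\in X^p_q(a)$. Then $\|f_r\|\lesssim\|f\|$ for $0<r<1$. If $q<\infty$, then $f_r\to f$ in $X^p_q(a)$ as $r\to1^-$, and polynomials are dense.
\end{lemma}

\begin{proof}
By the convexity of $\widetilde\Gamma(\zeta)$, if $z\in W_Q$, then $rz\in W_{Q'}$, where $Q'$ is $Q$ or one of its ancestors. Therefore
\[
M^a_j(f_r)\le\sum_{i\le j}\kappa^{(j-i)a}M^a_if .
\]
The right side is independent of $r$ and has norm $\lesssim\|f\|$ in $L^p(\ell^q)$. Since $M_j^a(f-f_r)\to0$ for each $j$, dominated convergence applies when $q<\infty$. Finally, $f_r$ is a uniform limit of polynomials.
\end{proof}

\section{Duality: adapted sequences}

\noindent Fix $0<p,q<\infty$. For an adapted $y$ put
\[
\|y\|_*=\sup\Big\{\int_{\Sn}\sum_jx_jy_j\,d\sigma:\ x\text{ adapted},\ \|x\|_{p,q}\le1\Big\}.
\]
By monotone convergence it is enough to use sequences $x$ with finitely many nonzero terms. To compute $\|y\|_*$ we use that, for $\theta>0$ and $u_j\ge0$,
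\begin{equation}\label{telescope}
\sum_ju_j(u_0+\dots+u_j)^{\theta-1}\asymp\Big(\sum_ju_j\Big)^\theta ,
\end{equation}
where terms with $u_j=0$ are read as zero. Indeed, $1-v^\theta\asymp1-v$ on $[0,1]$, so with $U_j=u_0+\dots+u_j$ the $j$th term is comparable to $U_j^\theta-U_{j-1}^\theta$. The use of \eqref{telescope} below is borrowed from martingale theory \cite{Gar}, and the splitting used for $p<1$ is L. I. Hedberg's \cite{Hed}.

\begin{lemma}\label{sequences}
If $p\ge1$, then $\|y\|_*\asymp\|y\|_{p',q'}$. If $p<1$, then $\|y\|_*\asymp\|(\kappa^{-jn(1/p-1)}y_j)\|_{\infty,\infty}$.
\end{lemma}

\begin{proof}
\emph{The case $p>1$.} H\"older's inequality gives $\|y\|_*\le\|y\|_{p',q'}$. For the converse we may assume that $y$ has finitely many nonzero terms. Let $S(\zeta)=\|y(\zeta)\|_{\ell^{q'}}$. It suffices to find an adapted $x$ such that, at every point,
\begin{equation}\label{norming}
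\|x\|_{\ell^q}\lesssim S^{p'-1},\qquad\sum_jx_jy_j\gtrsim S^{p'},
\end{equation}
for then $\|S\|_{p'}^{p'}\lesssim\|y\|_*\|S\|_{p'}^{p'-1}$. If $q>1$, take
\[
x_j=y_j^{q'-1}\big(y_0^{q'}+\dots+y_j^{q'}\big)^{p'/q'-1}.
\]
Then \eqref{norming} follows from \eqref{telescope} for $u_j=y_j^{q'}$, with $\theta=(p'-1)(q-1)$ and with $\theta=p'/q'$.

If $q\le1$, call $j$ a \emph{record} at $\zeta$ if $y_j(\zeta)>0$ and $y_j(\zeta)>2y_i(\zeta)$ for every earlier record $i$. Take $x_j=y_j^{p'-1}$ at records and $x_j=0$ otherwise. This sequence is adapted. The record values increase geometrically, and the last one lies between $S/2$ and $S$. This gives \eqref{norming}.

\emph{The case $p=1<q$.} Given $Q\in\D_k$, take $x_j=y_j^{q'-1}\chi_Q$ for $k\le j\le J$ and $x_j=0$ otherwise. With $I=\int_Q\sum_{j=k}^Jy_j^{q'}d\sigma$, H\"older's inequality gives
\[
I\le\|y\|_*\|x\|_{1,q}\le\|y\|_*\,\sigma(Q)^{1/q'}I^{1/q}.
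\]
Thus $\|y\|_{\infty,q'}\le\|y\|_*$. Conversely, let $\|x\|_{1,q}\le1$, and put $S_j=(x_0^q+\dots+x_j^q)^{1/q}$ and $S_{-1}=0$. Then
\[
\int\sum_jx_jy_j\,d\sigma\le\Big(\int\sum_jx_j^qS_j^{1-q}\,d\sigma\Big)^{1/q}\Big(\int\sum_jy_j^{q'}S_j\,d\sigma\Big)^{1/q'}.
\]
The first integral is $\lesssim1$, by \eqref{telescope} with $\theta=1/q$. Since $S_k-S_{k-1}$ is nonnegative and constant on the cubes of $\D_k$, the second integral equals
\[
\sum_k\int(S_k-S_{k-1})\sum_{j\ge k}y_j^{q'}\,d\sigma\le\|y\|^{q'}_{\infty,q'}\sum_k\int(S_k-S_{k-1})\,d\sigma\le\|y\|_{\infty,q'}^{q'}.
\]

\emph{The remaining cases.} A sequence $x$ supported on a single cube gives $y_Q\,\sigma(Q)^{1-1/p}\le\|y\|_*$. This is the required lower bound for $\|y\|_*$. For the upper bound let $\|x\|_{p,q}\le1$ and $S=\|x\|_{\ell^q}$. It is enough to show that, pointwise,
\[
\sum_j\kappa^{jn(1/p-1)}x_j\lesssim S^p .
\]
This is clear if $p=1$ and $q\le1$. If $p<1$, use $x_j\lesssim\kappa^{-jn/p}$ when $\kappa^{-jn}\le S^p$, and $x_j\le S$ otherwise. Each of the two resulting geometric series has sum $\lesssim S^p$.
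\end{proof}

\section{Duality: the full range $0<p,q<\infty$}

\noindent We now come to the testing argument, which is the same for all exponents.

\begin{proposition}\label{test}
Let $0<p,q<\infty$ and $a,b>0$, with $n+b>n/\min(1,p,q)$. Under the absolutely convergent pairing $\langle\cdot,\cdot\rangle_{a+b-1}$, and with equivalent norms, the dual of $X^p_q(a)$ is
\[
X^{p'}_{q'}(b)\quad\text{if }p\ge1,\qquad X^\infty_\infty\big(b-n(1/p-1)\big)\quad\text{if }p<1.
\]
\end{proposition}

\begin{proof}
Write $X=X^p_q(a)$. By Lemmas \ref{maxima} and \ref{sequences}, the norm of $g$ in the proposed dual is comparable to $\|M^bg\|_*$. By \eqref{whitney} and Lemma \ref{maxima},
\begin{equation}\label{holder}
\int_{\Bn}|fg|\,\delta^{a+b-1}dV\lesssim\int_{\Sn}\sum_jM^a_jf\;M^b_jg\,d\sigma\lesssim\|f\|_X\|M^bg\|_* .
\end{equation}
So every $g$ with $\|M^bg\|_*<\infty$ induces a bounded functional. Taking $f=1$ shows that $g\in A^1_{a+b-1}$, and by \eqref{monomial} the functional determines $g$.

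Conversely, let $\tau\in X^*$ and $K_w(z)=(1-\langle z,w\rangle)^{-(n+a+b)}$. For $w$ in a compact subset of $\Bn$, the binomial series of $K_w$ converges uniformly on $\overline{\Bn}$. Hence
\begin{equation}\label{symbol}
g(w):=\overline{\tau(K_w)}=\sum_m\frac{(n+a+b)_{|m|}}{m!}\,\overline{\tau(z^m)}\,w^m
\end{equation}
is holomorphic. We claim that $\|M^bg\|_*\lesssim\|\tau\|$.

For each cube $Q$ choose $w_Q\in\overline{W_Q}$ where $|g|$ is largest, and a unimodular $e_Q$ with $e_Q\overline{g(w_Q)}=|g(w_Q)|$. For an adapted $x$ with finitely many nonzero terms, put
\[
f=\sum_j\sum_{Q\in\D_j}e_Q\,x_Q\,\sigma(Q)\,\kappa^{jb}K_{w_Q},\qquad\text{so that}\qquad\tau(f)=\int_{\Sn}\sum_jx_j\,M^b_jg\,d\sigma .
\]
The claim will follow once we show that $\|f\|_X\lesssim\|x\|_{p,q}$.

By the hypothesis on $b$, we can choose $0<\mu<\min(1,p,q)$ and $0<\varepsilon\le a$ with $N:=(n+b-\varepsilon)\mu>n$. Let $\zeta\in Q'\in\D_i$, $z\in W_{Q'}$ and $\eta\in Q\in\D_j$. By \eqref{whitney} and the triangle inequality,
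\[
D:=\kappa^i+\kappa^j+d(\zeta,\eta)\lesssim d(z,w_Q).
\]
Since $\kappa^i\kappa^j/D^2\le\kappa^{|i-j|}$, we obtain
\[
\kappa^{ia}\sigma(Q)\kappa^{jb}|K_{w_Q}(z)|\lesssim\Big(\frac{\kappa^i}D\Big)^a\Big(\frac{\kappa^j}D\Big)^{n+b}\le\frac{\kappa^{\varepsilon|i-j|}}{(1+\kappa^{-j}d(\zeta,\eta))^{n+b-\varepsilon}} .
\]
Multiply by $x_Q$, raise to the power $\mu$, average over $\eta\in Q$, and sum over all cubes $Q$. As $\mu<1$, this gives
\[
(M^a_if)^\mu\lesssim\sum_j\kappa^{\varepsilon\mu|i-j|}P_j(x_j^\mu).
\]
Take norms in $L^{p/\mu}(\ell^{q/\mu})$. Lemmas \ref{maxima} and \ref{stein} give $\|f\|_X\lesssim\|x\|_{p,q}$, and the claim is proved.

By \eqref{holder}, the functional $\langle\cdot,g\rangle_{a+b-1}$ is now bounded on $X$. By \eqref{monomial} and \eqref{symbol} it agrees with $\tau$ on polynomials, so by Lemma \ref{dilation} it equals $\tau$.
\end{proof}

The proposition also shows, with little extra work, that $\BT^p$ is well defined.

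\begin{lemma}\label{independent}
Let $1<p<\infty$. The norms $\|R^{s,t}g\|_{X^p_\infty(t)}$, for admissible $(s,t)$, are all equivalent.
\end{lemma}

\begin{proof}
Let $s>-1$. Proposition \ref{test} shows that $\|R^{s,t}g\|_{X^p_\infty(t)}$ is comparable to the norm on $X^{p'}_1(s+1)$ of the functional $z^m\mapsto m!\,\overline{g_m}/(n+1+s)_{|m|}$, infinite values included. Thus $t$ does not matter when $s>-1$.

To change $s$, take real $u,v\notin\{0,-1,-2,\dots\}$, and expand $h\in X^p_\infty(t)$ into homogeneous parts $h^{[k]}$. Then
\[
\sum_k\frac{h^{[k]}}{u+k}=\int_{1/2}^1r^{u-1}h_r\,dr+\sum_k\frac{2^{-u-k}}{u+k}\,h^{[k]} .
\]
The integral has norm $\lesssim\|h\|$ by Lemma \ref{dilation}. So does the last sum, because Cauchy's estimates bound it on $\Bn$ by $C\sup_{|z|\le3/4}|h|$. Hence the multiplier $(v+k)/(u+k)=1+(v-u)/(u+k)$ is bounded on $X^p_\infty(t)$, and by symmetry it is invertible. The ratio of the multipliers of $R^{s+1,t}$ and $R^{s,t}$ is of this form, up to a constant, and so is the ratio for $R^{s,1}$ and $R^{0,1}$. We can therefore pass from $(s,t)$ to $(s+l,t)$ with a large integer $l$, then to $(s+l,1)$, and finally to $(0,1)$.
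\end{proof}

\begin{theorem}\label{main}
Let $0<p,q<\infty$ and $\alpha>-n-1$, and let $Y$ be the corresponding entry of Table \ref{table}. Put
\[
\beta=\begin{cases}n+\alpha,&\text{if }p\ge1\text{ and }q>1,\\[1mm]
\dfrac{n+1+\alpha}q+n\max\Big(\dfrac1p-1,0\Big)-1,&\text{otherwise.}\end{cases}
\]
Then $Y\subset A^1_\beta$, and the bounded linear functionals on $\HT^p_{q,\alpha}$ are exactly the maps
\[
\tau_g(f)=\lim_{r\to1^-}\langle f_r,g\rangle_\beta,\qquad g\in Y.
\]
The function $g$ is unique, and $\|\tau_g\|\asymp\|g\|_Y$. If $p\ge1$ and $q>1$, then $\tau_g(f)=\langle f,g\rangle_{n+\alpha}$ and the integral converges absolutely.
\end{theorem}

\begin{proof}
Put $a=(n+1+\alpha)/q$. If $p\ge1$ and $q>1$, the theorem is Proposition \ref{test} with $b=(n+1+\alpha)/q'$, together with Lemma \ref{dilation}.

In all other cases take $b=t+n\max(1/p-1,0)$, with $t>0$ so large that the proposition applies. Then $a+b-1=\beta+t$, and the dual under $\langle\cdot,\cdot\rangle_{\beta+t}$ is $X^{p'}_\infty(t)$. By Lemma \ref{independent} if $p>1$, and by Theorem \ref{bloch} if $p\le1$, the operator $R^{\beta,t}$ is an isomorphism of $Y$ onto this space.

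It remains to rewrite the pairing. Let $g\in Y$ and $h=R^{\beta,1}g\in X^{p'}_\infty(1)$. By Lemma \ref{maxima}, $\int_{\Sn}|h(\rho\zeta)|\,d\sigma(\zeta)\lesssim(1-\rho)^{-1}\|g\|_Y$. Since $g=(n+1+\beta)\int_0^1r^{n+\beta}h_r\,dr$, the integral means of $|g|$ grow at most logarithmically, and so $g\in A^1_\beta$. Now \eqref{monomial} gives
\[
\langle f_r,g\rangle_\beta=\langle f_r,R^{\beta,t}g\rangle_{\beta+t},
\]
and by Lemma \ref{dilation} the right side tends to $\langle f,R^{\beta,t}g\rangle_{\beta+t}$.
\end{proof}

\section{Further remarks}

\subsection{Preduals}
The paper \cite{Per} also identifies two preduals, and these follow from what we have proved. Say that $h\in X^p_q(b)$ is \emph{vanishing} if $\|\chi_{\{|z|>\rho\}}\delta^bh\|_{T^p_q}\to0$ as $\rho\to1^-$. The space $\CT^0_{q,\alpha}$ consists of the vanishing elements of $\CT_{q,\alpha}$; this is the vanishing Carleson condition. The space $\BT^{p,0}$ consists of the $g$ for which $R^{s,t}g\in X^p_\infty(t)$ is vanishing. The second half of the next proof is the standard argument of Dixmier and Ng \cite{Ng}.

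\begin{coro}
Let $1<p,q<\infty$ and $\alpha>-n-1$. Under the pairings of Theorem \ref{main}, the dual of $\BT^{p',0}$ is $\HT^p_{1,\alpha}$, and the dual of $\CT^0_{q',\alpha}$ is $\HT^1_{q,\alpha}$.
\end{coro}

\begin{proof}
Let $X=X^p_q(a)$ and $Y=X^{p'}_{q'}(b)$, where now $1\le p,q<\infty$, with the pairing $\langle\cdot,\cdot\rangle$ of Proposition \ref{test}. The vanishing elements of $Y$ form a closed subspace $Y_0$ containing the polynomials. If $h\in Y_0$, the proof of Lemma \ref{maxima} shows that the norm of the tail $(M^b_jh)_{j\ge J}$ tends to zero as $J\to\infty$. Apply the first inequality of \eqref{holder} to $\langle f,h-h_r\rangle=\langle f-f_r,h\rangle$, with $\|f\|_X\le1$. The terms with $j\ge J$ are controlled by this tail, by Lemma \ref{dilation}. The others tend to zero as $r\to1^-$, uniformly in $f$. Thus $h_r\to h$ in $Y$, and $Y_0$ is the closure of the polynomials. In particular, $\BT^{p',0}$ does not depend on $(s,t)$, and it suffices to identify $Y_0^*$ with $X$.

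Each $f\in X$ induces the functional $\overline{\langle f,\cdot\rangle}$ on $Y_0$, and this functional determines $f$. Conversely, let $\Lambda\in Y_0^*$. Since $Y$ is the dual of $X$, the Hahn--Banach and Goldstine theorems give $f_1,f_2,\ldots\in X$ with $\|f_k\|_X\lesssim\|\Lambda\|$ and $\overline{\langle f_k,z^m\rangle}\to\Lambda(z^m)$ for every $m$. The $f_k$ are locally bounded and their Taylor coefficients converge, so they converge locally uniformly to some $f$. Fatou's lemma gives $\|f\|_X\lesssim\|\Lambda\|$. Finally, $\Lambda=\overline{\langle f,\cdot\rangle}$ on polynomials, hence on $Y_0$.
\end{proof}

\subsection{The range of the weight}
Theorem 24 of \cite{Per}, which treats $p\le1$, is printed with the hypothesis $\alpha>-1$, although the range announced in that paper is $\alpha>-n-1$. For $p=1$ this was noted in \cite{CL}. The proof above uses only $n+1+\alpha>0$.

\end{document}
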